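\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tR}{\mathfrak t_{\mathbb R}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\V}{\mathbf V}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title{The Dimension of the Coulomb Branch from the Vertex Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logarithmic degree of a conformal vertex superalgebra is the highest power of $\log q$ in the modular $S$-transforms of its torus one-point functions. We prove that a BRST reduction of free fields by a semisimple group $G$ has logarithmic degree at most $\on{rank}G$. Equality holds whenever the matter contains the cotangent bundle of a generically free representation, and for $\mc N=4$ Yang--Mills theory. For these gauge theories, the vertex algebra alone therefore determines the dimension of the Coulomb branch. The main step is a positivity theorem for the leading logarithm, deduced from the decomposition theorem. The result applies to all semisimple reductions studied by Arakawa, Dai and Song, including superconformal QCD of types $A$ and $C$.
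\end{abstract}
\maketitle

\section{Introduction}
The vertex algebra of a four-dimensional $\mc N=2$ superconformal field theory \cite{BLLPRR} is expected to remember both branches of vacua. For the Higgs branch there is a precise recipe: take the associated variety \cite{BR}. Arakawa, Dai and Song \cite{ADS} verified this recipe for three families of gauge theories. The Coulomb branch is much harder to see, and even its dimension is not apparent from the vertex algebra; see \cite{DMR}. For a gauge theory this dimension is the rank of the gauge group. The question is thus whether a BRST reduction by $G$ determines $\on{rank}G$ once the BRST complex has been forgotten. In this paper, we show that it does for a large class of theories.

The invariant that we use comes from the modular group. The $S$-transform of a torus one-point function of a vertex algebra $V$ may contain powers of $\tau=(2\pi i)^{-1}\log q$. We call the highest power that occurs the \emph{logarithmic degree} $\ell(V)$ (Definition~\ref{def:degree}). It depends only on $V$ and its conformal vector.

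Let $G$ be a semisimple group of rank $r$. Let $M$ be a symplectic $G$-module and $U$ an even-dimensional orthogonal $G$-module, and assume the anomaly cancellation condition
\begin{equation}\label{eq:anomaly}
\on{tr}_M(xy)-\on{tr}_U(xy)=2\kappa_\g(x,y),\qquad x,y\in\g,
\end{equation}
where $\kappa_\g$ is the Killing form. Let $\mc A$ be the algebra of symplectic bosons on $M$ and free fermions on $U$, and set
\[
\V=H^{\frac\infty2+\bullet}(\widehat\g_{-\kappa_\g},\g;\mc A).
\]
For $U=0$, this is the vertex algebra of the four-dimensional theory $(G,M)$. In general it is a boundary vertex algebra of a three-dimensional $\mc N=4$ theory \cite{CG}.

\begin{maintheorem}
We always have $\ell(\V)\le r$. Suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $M=N\oplus N^*\oplus M'$, where $G$ acts on $N$ with trivial generic stabilizer and $M'$ is any symplectic $G$-module;
\item[(B)] $M=\g\oplus\g^*$ and $U=0$.
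\end{enumerate}
Then
\[
\ell(\V)=r.
\]
More precisely, the $S$-transform of some one-point function is a polynomial of degree exactly $r$ in $\tau$ with periodic coefficients. In particular, the modular monodromy of $\V$ has a Jordan block of size $r+1$.
\end{maintheorem}

Condition (A) follows from the hypotheses (A1) and (A2) of \cite{ADS}. Under the further hypothesis (A3) of that paper, the finitely strongly generated modules considered there are sums of copies of the vacuum module. That category is therefore the same for every $G$, whereas the logarithmic degree recovers the rank.

The difficulty in the theorem is cancellation. The coefficient of $\tau^r$ is an average over the chambers of a hyperplane arrangement, and the contribution of each chamber is an alternating sum. We view this contribution as a virtual module and count the occurrences of the vacuum in it. A chamber away from the origin contributes nothing, because an invariant function acts on it nilpotently. A chamber near the origin contributes the signed multiplicity of the constant sheaf in a Springer-type direct image. By the decomposition theorem, all signs in this multiplicity are positive.

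Several earlier works concern these logarithms. Razamat \cite{Ra} computed the $S$-transform of the integral formula for the Schur index. Arabi Ardehali, Martone and Rossell\'o \cite{AMR} expanded it in polynomials in $\log q$, and our upper bound extends their picture from characters to one-point functions. That expansion does not exclude cancellation of the logarithms, as stressed in \cite{CDR}. Closed formulas in examples appear in \cite{BRS,PP}. For class $\mc S$ theories of type $A_1$, Pan and Yan \cite{PY} conjectured that the Jordan type of the modular matrices is governed by the Coulomb branch, following \cite{SXY}. Two other proposals use self-extensions of the vacuum \cite{CG,CCG} and the nilpotency index of the conformal vector \cite{DMR}; we do not address them. From \cite{ADS} we borrow two ideas: the full contraction of an invariant with its Fourier dual, and the lifting of harmonic polynomials to the commutant. Springer-type sheaves attached to chambers also occur in \cite{We}.

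The theorem has two limits. First, we expect $\ell(\V)=r$ for every gauge theory, but we prove it only under (A) or (B). This leaves out, for example, $SO_n$ with $n-2$ vectors and the Higgsless theories of \cite{CDR}. Second, the formula cannot extend to all superconformal theories, since the rational vertex algebras of Argyres--Douglas theories have no logarithms.

\medskip
Section~\ref{sec:free} defines the logarithmic degree and computes the $S$-transform of free field traces. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:classical} gives examples.

\medskip
All groups are connected and defined over $\C$. We write $\ee(x)=e^{2\pi ix}$ and $q=\ee(\tau)$. We fix a maximal torus $T\subset G$, with Lie algebra $\ft$, roots $\Delta$, Weyl group $W_\g$ and cocharacter lattice $\Lambda\subset\tR$. Let $\Pi\subset\tR$ be a fundamental parallelepiped for $\Lambda$ centered at $0$. Lebesgue measure is normalized by $\on{vol}\Pi=1$.

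\section{Free fields, BRST reduction, and one-point functions}\label{sec:free}
\subsection{The logarithmic degree}
Let $V$ be a conformal vertex superalgebra of central charge $c$, with finite-dimensional weight spaces and weights in $\frac12\Z_{\geq0}$. For $a\in V_k$, put $o(a)=a_{(k-1)}$ if $k\in\Z$, and $o(a)=0$ otherwise. Following Zhu \cite{Z}, set
\[
Y[a,z]=Y(\ee(zL_0)a,\ee(z)-1)=\sum_na_{[n]}z^{-n-1}.
\]
This is a second vertex algebra structure on $V$. Its grading operator $L_{[0]}$ is $L_0$ plus a linear combination of the $L_n$ with $n\geq1$.

An automorphism is \emph{inner} if it is a product of exponentials $\exp(h_{(0)})$ with $h\in V_1$ even. For an inner automorphism $g$ of finite order and a vector $a$ with $L_{[0]}a=ka$, $k\in\Z$, define
\begin{align*}
Z_g(a,\tau)&=\on{str}_V\bigl(o(a)\,g\,(-1)^{2L_0}q^{L_0-c/24}\bigr),\\
Z^S_g(a,\tau)&=\tau^{-k}Z_g(a,-1/\tau).
\end{align*}
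The sign $(-1)^{2L_0}$ selects the $S$-invariant spin structure.

Let $\mc P$ be the ring of holomorphic functions on the upper half-plane that have some positive integer period. The function $\tau$ is transcendental over $\mc P$, so the elements of $\mc P[\tau^{\pm1}]$ have a well-defined degree.

\begin{definition}\label{def:degree}
Suppose that all $Z_g(a,\tau)$ converge and that all $Z_g^S(a,\tau)$ lie in $\mc P[\tau^{\pm1}]$. The \emph{logarithmic degree} of $V$ is
\[
\ell(V)=\sup_{g,a}\ \deg_\tau Z_g^S(a,\tau).
\]
\end{definition}

\subsection{The BRST reduction}
We give the generators of $\mc A$ weight $\frac12$. The relative BRST complex is
\[
C=(\mc A\otimes SF(\g))^G,
\]
where $SF(\g)$ is generated by the odd fields $b^\xi$ and $\partial c^{\xi^*}$, of weight one \cite[Section 5]{ADS}. The free conformal vector is a cocycle, and it makes $\V$ conformal. This is the canonical conformal structure of \cite{ADS}.

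Since $\g^G=0$, we have $\V_1=C_1=\mc A_1^G$. The even part of this space is the reductive Lie algebra
\[
\mf f=\mf{sp}(M)^G\oplus\mf{so}(U)^G.
\]
The inner automorphism group of $\V$ is thus a quotient of the corresponding reductive group. Every element of finite order in it has the form $g=\ee(h)$, where $h\in\mf f$ is semisimple with rational eigenvalues on $M\oplus U$. Fix such an $h$ and a Cartan subalgebra $\mf h\subset\mf f$ containing it. The weights of $\ft\oplus\mf h$ on $M$ and on $U$ come in pairs, which we denote by $\pm\mu$ and $\pm\nu$, respectively.

Restore the zero modes of the ghosts attached to the roots by setting
\[
\widetilde C=\mc A\otimes\mc E(\g/\ft)\otimes SF(\ft)\ \supset\ \mc A\otimes SF(\g),
\]
where $\mc E(\g/\ft)$ is the $bc$ system. For $a\in\widetilde C$ and real $v\in\ft\oplus\mf h$, put
\[
\Psi(a;v,\tau)=\on{str}_{\widetilde C}\bigl(o(a)\,\ee(v)\,(-1)^{2L_0}q^{L_0-c/24}\bigr).
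\]
Filter $\widetilde C$ by the number of zero modes of $c$. For $a\in C$, this shows that $\Psi$ is the supertrace on $\mc A\otimes SF(\g)$ multiplied by $\prod_{\alpha\in\Delta}(1-\ee(\alpha(v)))$. If $a$ is a cocycle, the Euler--Poincar\'e principle and the Weyl integration formula therefore give
\begin{equation}\label{eq:integral}
Z_g([a],\tau)=\frac1{|W_\g|}\int_\Pi\Psi(a;y+h,\tau)\,dy.
\end{equation}

\subsection{The transformation of free field traces}
Let $\theta=\theta_1$ and $\vartheta=\theta_3$ be the Jacobi theta functions. Their zeros are $\Z+\tau\Z$ and $\frac{1+\tau}2+\Z+\tau\Z$, respectively. With $\eta$ the Dedekind function, we have
\begin{equation}\label{eq:partition}
\Psi(\vac;v,\tau)=\eta^{2r}\prod_{\alpha>0}\frac{\theta(\alpha(v))^2}{\eta^2}
\prod_{\pm\nu}\frac{\vartheta(\nu(v))}{\eta}
\prod_{\pm\mu}\frac{\eta}{\vartheta(\mu(v))}.
\end{equation}
Each $v\in\ft\oplus\mf h$ acts on $\widetilde C$ as the zero mode of a current, which we also denote by $v$.

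\begin{proposition}\label{prop:S}
The function $\Psi(a;v,\tau)$ extends meromorphically to all $v\in\ft\oplus\mf h$, with poles only where some $\vartheta(\mu(v))$ vanishes. If $L_{[0]}a=ka$ and $y\in\ft$, then
\begin{equation}\label{eq:S}
\tau^{-k}\Psi(a;y+h,-1/\tau)
=\zeta\,\tau^rq^{\varepsilon}\,
\Psi\bigl(e^{\Omega/\tau}e^{X_y}e^{X_h}a;\ \tau y+\tau h,\ \tau\bigr).
\end{equation}
Here $\zeta$ is a root of unity, $\varepsilon\in\mathbb Q$ depends only on $h$, and $X_v$ is a fixed multiple of $v_{[1]}$. The operator $\Omega$ is a fixed multiple of $\sum_ib^i_{[1]}(\partial c^i)_{[1]}$, summed over dual bases of $\ft$ and $\ft^*$. The operators $X_v$ and $\Omega$ commute and are locally nilpotent.
\end{proposition}
\begin{proof}
For generating fields $\phi_1,\dots,\phi_n$, the torus $n$-point function is
\[
\Psi\bigl(Y[\phi_1,z_1]\cdots Y[\phi_n,z_n]\vac;v,\tau\bigr)
\]
by \cite{Z}. Wick's theorem expresses it as $\Psi(\vac;v,\tau)$ times a signed sum, over pairings, of products of propagators; see \cite{MTZ} for the fermionic case. Up to constants, the propagators are
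\[
\frac{\theta'(0)\,\vartheta(z+u)}{\theta(z)\,\vartheta(u)},\qquad
\frac{\theta'(0)\,\theta(z+u)}{\theta(z)\,\theta(u)},\qquad
\partial_z^2\log\theta(z)
\]
for $\mc A$, $\mc E(\g/\ft)$ and $SF(\ft)$, respectively. Here $z=z_i-z_j$, and $u$ is the value on $v$ of the weight of the pair. This gives the meromorphic continuation. Traces on the fermionic tensor factors converge for all $v$, so only the bosons produce poles.

The first two propagators satisfy
\[
K(z/\tau,u,-1/\tau)=\tau\,\ee(zu)\,K(z,\tau u,\tau).
\]
The factors $\ee(zu)$ multiply a field $Y[\phi,z]$ of weight $\lambda$ by $\ee(\pm\lambda(v)z)$, with one common sign. This is conjugation by $e^{X_v}$, and $X_v\vac=0$. The third propagator satisfies
\[
K(z/\tau,-1/\tau)=\tau^2\bigl(K(z,\tau)+2\pi i/\tau\bigr).
\]
The additional constant contraction is produced by $e^{\Omega/\tau}$.

Finally, \eqref{eq:partition} gives $\Psi(\vac;v,-1/\tau)=\zeta\tau^rq^{\varepsilon(v)}\Psi(\vac;\tau v,\tau)$, where
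\[
4\varepsilon(v)=2\sum_{\alpha\in\Delta}\alpha(v)^2+\on{tr}_U(v^2)-\on{tr}_M(v^2).
\]
For $v=y+h$, the part quadratic in $y$ vanishes by \eqref{eq:anomaly}. The part linear in $y$ vanishes because $h$ commutes with $\g=[\g,\g]$. Comparing coefficients of the $z_i$ proves \eqref{eq:S}.
\end{proof}

\section{Periods and the upper bound}\label{sec:upper}
\subsection{A period lemma}
Let $P\subset\tR$ be a rational polytope with nonempty interior $P^\circ$, and choose $y_P\in P^\circ$. For a function $F(A,\tau)$ that is $\Lambda$-periodic in $A\in\ft$, write
\[
\langle F\rangle_P(\tau)=\int_\Pi F(x+\tau y_P,\tau)\,dx.
\]

\begin{lemma}\label{lem:period}
Let $F(A,\tau)$ be meromorphic, $\Lambda$-periodic in $A$, and periodic in $\tau$ with an integer period. Assume that $F$ is holomorphic at $(x+\tau y,\tau)$ when $x\in\tR$ and $y\in P^\circ$, and also when $x=0$ and $y\in P$. For a polynomial $p$, the function
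\[
I(\tau)=\int_Pp(y)F(\tau y,\tau)\,dy
\]
lies in $\mc P[\tau^{-1}]$ and has degree at most $d=r+\deg p$ in $\tau^{-1}$. Its constant term is $\langle F\rangle_P\int_Pp$.
\end{lemma}
\begin{proof}
Choose a period $n$ of $F$ such that $nw\in\Lambda$ for every vertex $w$ of $P$. Let $\nabla$ be the difference operator $\phi(\tau)\mapsto\phi(\tau+n)-\phi(\tau)$. On the tube $\on{Im}A\in\on{Im}\tau\cdot P^\circ$ we have a Fourier expansion
\[
F=\sum_\lambda F_\lambda(\tau)\,\ee(\lambda(A)),
\]
with $n$-periodic coefficients and $F_0=\langle F\rangle_P$.

For $0<\delta<\on{Im}\tau$, put $t=\tau-i\delta$. The points $ty+i\delta y_P$, with $y\in P$, form a compact subset of the tube. Hence
\[
I_\delta(\tau):=\int_Pp(y)F(ty+i\delta y_P,\tau)\,dy
=\sum_\lambda F_\lambda(\tau)e^{-2\pi\delta\lambda(y_P)}\int_Pp(y)\,\ee(t\lambda(y))\,dy,
\]
and the sum converges absolutely.

For $\lambda\ne0$, the image of the measure $p\,dy$ under $\lambda$ has a piecewise polynomial density of degree less than $d$, with breaks at the numbers $\lambda(w)$. Integration by parts writes the last integral as a linear combination of the functions $t^{-j}\ee(t\lambda(w))$, with $1\le j\le d$. After multiplication by $t^d$, all of these are killed by $\nabla^d$. Therefore
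\[
\nabla^d(t^dI_\delta)=d!\,n^dF_0\int_Pp.
\]
Since $F$ is holomorphic along $\tau P$, we may let $\delta\to0$. Thus $\nabla^d(\tau^dI)=d!\,n^dF_0\int_Pp$, and the right-hand side is periodic. It follows by induction on $d$ that $\tau^dI$ is a polynomial of degree at most $d$ over $\mc P$, with coefficient $F_0\int_Pp$ at $\tau^d$.
\end{proof}

\subsection{The upper bound}
The \emph{walls} are the hyperplanes in $\tR$ on which $\mu(y+h)\in\frac12+\Z$, where $\mu$ is a weight of $M$ that is nonzero on $\ft$. They cut $\Pi$ into finitely many rational polytopes, which we call \emph{chambers}. For $a\in\widetilde C$, set
\[
F_a(A,\tau)=\Psi(a;A+\tau h,\tau).
\]
By Proposition~\ref{prop:S}, a pole of $F_a$ at $A=x+\tau y$, with $x,y\in\tR$, requires that both $\mu(x)$ and $\mu(y+h)$ lie in $\frac12+\Z$ for some $\mu$. Hence $F_a$ satisfies the hypotheses of Lemma~\ref{lem:period} on every chamber.

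\begin{theorem}\label{th:upper}
Every $Z_g^S(a,\tau)$ lies in $\tau^r\mc P[\tau^{-1}]$. Thus $\ell(\V)\le r$.
\end{theorem}
\begin{proof}
The operator $L_{[0]}$ is diagonalizable and commutes with the BRST differential. We may therefore represent the class by an $L_{[0]}$-homogeneous cocycle $a$. Equations \eqref{eq:integral} and \eqref{eq:S} give
\begin{equation}\label{eq:ZS}
Z_g^S([a],\tau)=\frac{\zeta q^\varepsilon}{|W_\g|}\,\tau^r\sum_P\int_P
\Psi\bigl(e^{\Omega/\tau}e^{X_y}e^{X_h}a;\tau y+\tau h,\tau\bigr)\,dy.
\end{equation}
The integrand is a finite sum of terms $\tau^{-j}p(y)F_{a'}(\tau y,\tau)$, with $j\geq0$ and $p$ a polynomial. Apply Lemma~\ref{lem:period}.
\end{proof}

\section{The lower bound}\label{sec:lower}
\subsection{The leading coefficient}
Write $M=N\oplus N^*\oplus M'$, with $N=\g$ in case (B). Choose coordinates $x_i$ on $N$ that are $T$-weight vectors, of weights $\mu_i$. The $\beta\gamma$ system $\mc S\subset\mc A$ of $N\oplus N^*$ is generated by
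\[
\gamma^i(z)=\sum_nx_{i,n}z^n,\qquad
\beta_i(z)=\sum_n\partial_{i,n}z^{-n-1},\qquad
[\partial_{i,m},x_{j,n}]=\delta_{ij}\delta_{mn}.
\]
Put $H=\sum_i:\gamma^i\beta_i:$. On $\mc S$ we have $L_0=E+\frac12H_{(0)}$, where
\[
H_{(0)}=\sum_{i,n}:x_{i,n}\partial_{i,n}:,\qquad
E=\sum_{i,n}n:x_{i,n}\partial_{i,n}:.
\]
The commutant $\mc C=\mc S^{\g[t]}$ consists of cocycles. It contains $H$, since $\g$ acts tracelessly on $N$. It is stable under $L_n$ for $n\geq0$, since the currents of $\g$ are primary. We take
\[
h=(s-\tfrac12)H,\qquad s\in\mathbb Q.
\]

Both $\Omega$ and the $X_y$ with $y\in\ft$ vanish on $\mc C$. For homogeneous $a\in\mc C$, formula \eqref{eq:ZS} and Lemma~\ref{lem:period} therefore show that $Z_g^S([a],\tau)$ lies in $\mc P[\tau]$. Its coefficient at $\tau^r$ is $\zeta q^\varepsilon|W_\g|^{-1}\,\Theta(e^{X_h}a)$, where
\begin{equation}\label{eq:Theta}
\Theta(a)=\sum_P\on{vol}(P)\,\langle F_a\rangle_P.
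\end{equation}
The operator $e^{X_h}$ is invertible on $\mc C$. The lower bound thus follows from the next theorem.

\begin{theorem}\label{th:nonzero}
The functional $\Theta$ is nonzero on $\mc C$ in case \textup{(A)} for all sufficiently small $s>0$, and in case \textup{(B)} for $s=0$.
\end{theorem}

Until Section~\ref{sec:B} we assume (A) and $0<s<\frac12$.

\subsection{Chamber modules}
For a chamber $P$, consider the $\mc S$-module
\[
\mc F_P=\bigotimes_{\mu_i(y_P)+n+s>0}\C[x_{i,n}]\ \otimes
\bigotimes_{\mu_i(y_P)+n+s<0}\C[\partial_{i,n}].
\]
It differs from the vacuum module in a finite number $d(P)$ of factors. Let $\mc F_P[\lambda,n,j]$ denote the joint eigenspaces of $\ft$, $E$ and $H_{(0)}$. They are finite-dimensional, because $y_P+E+sH_{(0)}$ is positive on each polynomial generator, with only finitely many values below any bound.

On $\mc S$, the operator $\ee(A+\tau h)(-1)^{2L_0}q^{L_0}$ equals $\ee(A)(-1)^{H_{(0)}}q^{E+sH_{(0)}}$. For $A=x+\tau y_P$, it rescales $x_{i,n}$ by a number of modulus $|q|^{\mu_i(y_P)+n+s}$. For an element $u$ of the Weyl algebra in one variable, the series
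\[
\on{tr}_{\C[x]}(u\,t^{x\partial})\quad(|t|<1),\qquad
-\on{tr}_{\C[\partial]}(u\,t^{x\partial})\quad(|t|>1)
\]
represent the same rational function. Indeed, this is clear for $u=1$, and the general case follows by applying $t\partial_t$. Hence the meromorphic continuation of a trace on $\mc S$ to the chamber $P$ is $(-1)^{d(P)}$ times the corresponding trace on $\mc F_P$.

The other factors of $\widetilde C$ contribute their part of \eqref{eq:partition}. Expand this part in the chamber $P$ as a fixed power of $q$ times $\sum_{\lambda,e}\xi^P_{\lambda,e}\,\ee(\lambda(A))q^e$, with $\xi^P_{\lambda,e}\in\Z$. For $a\in\mc C$ we obtain
\begin{equation}\label{eq:chamber}
q^{c/24}\langle F_a\rangle_P=(-1)^{d(P)}\sum_{\lambda,e,n,j}(-1)^j\,\xi^P_{\lambda,e}\,
q^{e+n+sj}\on{tr}_{\mc F_P[-\lambda,n,j]}o(a).
\end{equation}
Only finitely many terms contribute to each power of $q$.

Let $\mc U$ be the algebra spanned by the formal products of modes of $\mc C$ that have degree zero for both $E$ and $H_{(0)}$. It acts on each $\mc F_P[\lambda,n,j]$. It acts on $\C\vac\subset\mc S$ by a character $\epsilon$, and $\epsilon(H_{(0)})=0$. Denoting composition multiplicities by brackets, set
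\begin{equation}\label{eq:mP}
m_P=(-1)^{d(P)}\sum_{\lambda,e}\xi^P_{\lambda,e}\,
\bigl[\mc F_P[-\lambda,-e,0]:\epsilon\bigr].
\end{equation}

\begin{lemma}\label{lem:reduce}
If $\Theta$ vanishes on $\mc C$, then $\sum_P\on{vol}(P)\,m_P=0$.
\end{lemma}
\begin{proof}
On any finite set of vectors in modules over a vertex algebra, a product of modes acts as a finite sum of single modes \cite[Proposition 4.5.7]{LL}. Thus, on a finite direct sum of spaces $\mc F_P[\lambda,n,j]$, every element of $\mc U$ acts as $o(a)$ for some $a\in\mc C$. The coefficient of $q^0$ in $q^{c/24}\Theta$ is then a vanishing linear combination of characters of finite-dimensional $\mc U$-modules. Irreducible characters are linearly independent, so the total multiplicity of $\epsilon$ is zero. Finally, $\epsilon$ can occur only when $j=0$.
\end{proof}

\subsection{Chambers away from the origin}
Fix a norm on $\tR$.
\begin{lemma}\label{lem:far}
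There is a constant $R$ with the following property for all small $s$. If $\epsilon$ is a subquotient of some $\mc F_P[\lambda,n,j]$, then $|y|\le Rs$ for all $y\in P$.
\end{lemma}
\begin{proof}
Since $G$ is semisimple and the generic stabilizer is trivial, the generic orbit in $N$ is closed \cite{Po}. By Luna's slice theorem \cite{Lu}, the fibers of $N\to N/\!/G$ over a dense open set are free orbits. This open set misses the images of the fixed spaces $N^t$ for $1\ne t\in T$, and there are only finitely many such spaces. We can therefore choose a nonzero homogeneous $f\in\mc O(N)^G$, of degree $k>0$, that vanishes on all of them. If $x_{i_1}\cdots x_{i_k}$ occurs in $f$, then $\mu_{i_1},\dots,\mu_{i_k}$ have trivial common kernel in $T$. Hence they generate the character lattice.

Let $f^*$ be the constant coefficient operator adjoint to $f$, for a Hermitian form on $N$ invariant under a compact form of $G$. Both $f(\gamma)$ and $f^*(\beta)$ belong to $\mc C$. Let $f_0$ and $f_0^*$ be their modes of $E$-degree zero. On the subspace $\mc O(N)\subset\mc S$ where $E=0$, they act as $f$ and $f^*$. Therefore
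\[
\epsilon\bigl((f_0^*)^lf_0^l\bigr)=\|f^l\|^2\ne0\qquad(l\geq1).
\]
It follows that $f_0$ is not locally nilpotent on $\mc F_P$.

The operator $f_0$ is a sum of monomials $x_{i_1,n_1}\cdots x_{i_k,n_k}$ with $\sum_an_a=0$ and $\sum_a\mu_{i_a}=0$. A factor with $\mu_i(y_P)+n+s<0$ lowers the total degree in the generators $\partial_{i,n}$ of $\mc F_P$. The other factors preserve this degree. Some monomial must therefore satisfy
\[
\mu_{i_a}(y)+n_a>-s\qquad(1\le a\le k,\ y\in P^\circ).
\]
The left-hand sides sum to zero, so each has modulus less than $ks$. Since the $\mu_{i_a}$ generate the character lattice, $y$ lies within $Rs$ of $\Lambda$, where $R$ depends only on $f$. For small $s$, the only lattice point within $Rs$ of $\Pi$ is $0$.
\end{proof}

\subsection{Chambers near the origin}
Let $\mc D=\mc D(N)$ be the algebra of differential operators on $N$. Put $\widetilde G=G\times\C^*$, where $\C^*$ acts by dilations.

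Take $s$ so small that $|\mu(y)|+s<\frac12$ for all weights $\mu$ of $M$ and all $|y|\le Rs$. Let $P$ be a chamber in this ball. Then $\mc F_P$ differs from the vacuum module only in factors with $n=0$. Thus $E\geq0$ on $\mc F_P$. The kernel of $E$ is the $\mc D$-module $\delta_P$ of delta functions along
\[
N_P=\{x_i=0\text{ whenever }\mu_i(y_P)+s<0\},
\]
a subspace of codimension $d(P)$. The algebra $\mc U$ acts on $\delta_P$ through a homomorphism $\rho\colon\mc U\to\mc D^{\widetilde G}$ that does not depend on $P$.

\begin{lemma}\label{lem:onto}
We have $\mc D^{\widetilde G}=\rho(\mc U)+(\mc D\g)^{\widetilde G}$.
\end{lemma}
\begin{proof}
We use the harmonic lifting of \cite[Section 5]{ADS}. Let $I\subset\mc O(T^*N)$ be the ideal generated by the moment map of $G$. Let $I^\perp$ be its orthogonal complement for the Fischer form, in which multiplication by a variable is adjoint to differentiation.

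For $p\in(I^\perp)^{\widetilde G}$, consider the state $a=p(\gamma_{(-1)},\beta_{(-1)})\vac$. A current $J$ of $\g$ satisfies $J_{(0)}a=0$ by invariance, and $J_{(n)}a=0$ for $n\geq2$ because $a$ contains no derivatives. On states of this form, $J_{(1)}$ is adjoint to multiplication by a component of the moment map. Hence $J_{(1)}a=0$ as well, and $a\in\mc C$.

The operator $\rho(o(a))$ has leading symbol $p$ for the Bernstein filtration. Since $\widetilde G$ is reductive, every element of $I^{\widetilde G}$ is a sum of symbols of elements of $(\mc D\g)^{\widetilde G}$. The assertion follows by induction on the degree.
\end{proof}

\begin{proposition}\label{prop:positive}
We have $m_P\geq0$. If $N_P=N$, then $m_P=|W_\g|$.
\end{proposition}
\begin{proof}
In this chamber, $\xi^P_{\lambda,e}=0$ for $e<0$, and
\[
\sum_\lambda\xi^P_{\lambda,0}\,\ee(\lambda)=\prod_{\alpha\in\Delta}(1-\ee(\alpha)).
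\]
Since $E\geq0$, only $e=0$ contributes to \eqref{eq:mP}. Thus $m_P$ is the multiplicity of $\epsilon$ in the virtual $\mc D^{\widetilde G}$-module
\begin{equation}\label{eq:virtual}
(-1)^{d(P)}\sum_i(-1)^i\Bigl[\bigl(\textstyle\bigwedge^i(\g/\ft)\otimes\delta_P\bigr)^{T\times\C^*}\Bigr].
\end{equation}

Choose a Borel subgroup $B\supset T$ whose roots are nonpositive on $y_P$, and let $\mf n$ be its nilradical. Then $N_P$ is $B$-stable. Set
\[
\widetilde N=G\times_BN_P\subset G/B\times N,
\]
and let $\pi\colon\widetilde N\to N$ be the projection, which is proper. Let $\mc M$ be the $\mc D$-module of delta functions along $\widetilde N$. As an equivariant sheaf on $G/B$, it has fiber $\delta_P$ at the base point. We have
\[
\pi_+\mc O_{\widetilde N}=R\Gamma(G/B,\Omega_{G/B}^\bullet\otimes\mc M)[\dim G/B],
\]
and, as $\mc D^{\widetilde G}$-modules,
\[
H^j(G/B,\Omega_{G/B}^i\otimes\mc M)^{\widetilde G}
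=H^j\bigl(\mf n,\textstyle\bigwedge^i\mf n\otimes\delta_P\bigr)^{T\times\C^*}.
\]
The Chevalley--Eilenberg differential is $\mc D^{\widetilde G}$-linear, and $\mf n\oplus\mf n^*\cong\g/\ft$ as $T$-modules. Taking Euler characteristics identifies \eqref{eq:virtual} with
\begin{equation}\label{eq:push}
(-1)^{\dim\widetilde N-\dim N}\sum_i(-1)^i\bigl[(\mc H^i\pi_+\mc O_{\widetilde N})^{\widetilde G}\bigr].
\end{equation}

The modules $\mc H^i\pi_+\mc O_{\widetilde N}$ are holonomic and strongly $\widetilde G$-equivariant. On the category of such equivariant modules, taking invariants is exact, and it is represented by the projective object $\mc D/\mc D\on{Lie}(\widetilde G)$ of the ambient equivariant category. Hence, for a simple object $L$, the $\mc D^{\widetilde G}$-module $L^{\widetilde G}$ is zero or simple, and it determines $L$ when it is nonzero. By Lemma~\ref{lem:onto}, the same holds over $\mc U$. Since $\mc O(N)^{\widetilde G}=\epsilon$, the character $\epsilon$ occurs in $L^{\widetilde G}$ exactly when $L=\mc O_N$.

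By the decomposition theorem \cite{BBD},
\[
R\pi_*\C_{\widetilde N}\cong\bigoplus_k\C_N[-k]^{\oplus n_k}\ \oplus\ \mc K,
\]
where $\mc K$ is a sum of shifts of nonconstant simple perverse sheaves. The Riemann--Hilbert correspondence matches $\pi_+\mc O_{\widetilde N}$ with $R\pi_*\C_{\widetilde N}[\dim\widetilde N]$, and $\mc O_N$ with $\C_N[\dim N]$. So \eqref{eq:push} gives
\[
m_P=\sum_k(-1)^kn_k.
\]
Each summand $\C_N[-k]$ contributes to $H^k(\widetilde N,\C)=H^k(G/B,\C)$, which vanishes for odd $k$. Therefore $m_P=\sum_kn_k\geq0$. If $N_P=N$, then $\widetilde N=G/B\times N$ and $\sum_kn_k=|W_\g|$.
\end{proof}

\subsection{Completion of the proof}\label{sec:B}
\begin{proof}[Proof of Theorem~\ref{th:nonzero}]
Assume (A), and let $s$ be small. By Lemma~\ref{lem:far}, $m_P=0$ unless $P$ lies in the ball $|y|\le Rs$. For chambers in this ball, $m_P\geq0$ by Proposition~\ref{prop:positive}. The origin lies in the interior of a chamber $P_0$, and $\mc F_{P_0}$ is the vacuum module. This module contains $\epsilon$, so $P_0$ lies in the ball, and $N_{P_0}=N$. Hence
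\[
\sum_P\on{vol}(P)\,m_P\ \geq\ |W_\g|\on{vol}(P_0)\ >\ 0.
\]
Lemma~\ref{lem:reduce} shows that $\Theta\ne0$.

Now assume (B) and $s=0$. The walls are given by $\alpha(y)\in\Z$. By \eqref{eq:partition},
\[
\Psi(\vac;A+\tau h+mH,\tau)=\phi(m,\tau)\prod_{\alpha\in\Delta}
\frac{\theta(\alpha(A))}{\theta(\alpha(A)+m-\frac12)},
\]
where $\phi$ is independent of $A$, and is holomorphic and nonzero at $m=0$. Apply $\sum_P\on{vol}(P)\langle\,\cdot\,\rangle_P$ to the product over the roots. The result is holomorphic in $m$ near the real axis, and it equals $1$ at $m=\frac12$. Hence some $m$-derivative of the left-hand side at $m=0$ has nonzero average.

Zhu's recursion \cite{Z} expresses $\partial_m\Psi(a)$ through $\Psi(H_{[-1]}a)$ and the $\Psi(H_{[2j-1]}a)$ with $j\geq1$, with coefficients depending only on $\tau$. The derivative in question is therefore such a combination of functions $F_a$ with $a\in\mc C$. Thus $\Theta\ne0$.
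\end{proof}

\begin{proof}[Proof of the Main Theorem]
The upper bound is Theorem~\ref{th:upper}. By Theorem~\ref{th:nonzero}, some $Z_g^S([a],\tau)$ with $a\in\mc C$ is a polynomial of degree exactly $r$ over $\mc P$. Let $n$ be a common period of its coefficients. Then $\tau\mapsto\tau+n$ acts on the span of its translates by a single unipotent Jordan block of size $r+1$.
\end{proof}

\section{Applications to classical groups}\label{sec:classical}
\begin{corollary}
Suppose that $\V$ satisfies \textup{(A)} or \textup{(B)}. If $\V$ is isomorphic, as a conformal vertex superalgebra, to a BRST reduction of free fields by another semisimple group $G'$, then $\on{rank}G'\geq\on{rank}G$. Equality holds if the second reduction also satisfies \textup{(A)} or \textup{(B)}.
\end{corollary}
\begin{proof}
The logarithmic degree is an isomorphism invariant.
\end{proof}

For the three families of \cite[Section 6]{ADS}, the BRST cohomology is concentrated in degree zero. The space $N$ is a space of matrices, and the group acts freely on those of full rank. The Main Theorem gives
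\[
\ell(\V)=n-1\quad(SL_n),\qquad
\ell(\V)=n\quad(Sp_{2n}),\qquad
\ell(\V)=\lfloor n/2\rfloor\quad(SO_n).
\]
In particular, superconformal QCD with gauge group $SU(n)$ has logarithmic degree $n-1$. Combining the symplectic case with the affine realization proved in \cite{ADS}, we obtain a statement with no reference to gauge theory.

\begin{corollary}
For $n\geq1$ and $m\geq0$, we have
\[
\ell\bigl(L_{-2n}(\mf{osp}_{4n+4+2m|2m})\bigr)=n.
\]
In particular, $\ell(L_{-2n}(\mf{so}_{4n+4}))=n$.
\end{corollary}

The theorem also applies to quivers. For $G=SL_n^k$, take for $N$ the sum of the $k+1$ spaces of $n\times n$ matrices along a linear quiver with $n$ flavors at each end. The action is free on tuples of invertible matrices, so $\ell(\V)=k(n-1)$. Finally, case (B) shows that the vertex algebra of $\mc N=4$ Yang--Mills theory has logarithmic degree $\on{rank}\g$ for every semisimple $\g$.

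\end{document}
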